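\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\title{Weak and strong $L^p$-limits of differential forms\\ with integer singularities of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le k\le n-1$ and $1\le p<\infty$. On a bounded Lipschitz domain in $\R^n$, we show that the strong $L^p$-closure of the $k$-forms with polyhedral integer singularities is the class of forms with integer fluxes. This class is weakly sequentially closed on every open set, also for $p=1$. For $k=n-1$ this answers a question of Caniato and Gaia. We characterize the class in terms of connections, and prove that weak $L^1$-convergence forces the singular sets to converge in the minimal connection distance.

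\medskip\noindent\textbf{MSC (2020)}: 49Q15 (primary); 46N20, 58E15 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $1\le k\le n-1$ and $m:=n-k$. Further notation is collected in Subsection \ref{notation}.

\subsection{Statement of the results and motivation}
Let $D\subset\R^n$ be open, let $u\in W^{1,k}(D,\mathbb S^k)$ and let $\omega$ be a volume form on $\mathbb S^k$ with integral one. The integral of $u^*\omega$ over the boundary of a generic $(k+1)$-cube is a degree, hence an integer. For $k=2$, the normalized curvature of a $U(1)$-bundle with defects is quantized in the same way. In both examples the defects are expected to have dimension $m-1$. To use such forms in variational problems, for instance in abelian Yang--Mills theory, one has to know their limits.

Caniato and Gaia \cite{CG} determined these limits when the defects are points, that is, for $k=n-1$. They left open the case of weak limits in $L^1$. We settle that case and treat all degrees.

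\begin{dfn}
A form $F\in\Omega^k_p(D)$ has \emph{polyhedral integer singularities} if it is smooth outside a finite union of $(m-1)$-simplices and $\partial F=T$ in $D$ for an integer polyhedral $(m-1)$-chain $T$. These forms make up the class $\Omega^k_{p,R}(D)$.
\end{dfn}

\begin{dfn}
A form $F\in\Omega^k_p(D)$ has \emph{integer fluxes} if, for every closed oriented $(k+1)$-cube $\tau$ parallel to the axes,
\[
\int_{x+\partial\tau}F\in\Z\qquad\text{for a.e. $x$ such that } x+\tau\subset D.
\]
These forms make up the class $\Omega^k_{p,\Z}(D)$.
\end{dfn}

The class $\Omega^k_{p,\Z}(D)$ is a strongly closed subgroup of $\Omega^k_p(D)$. Its definition is local, since cubes can be subdivided.

\begin{thm}[Strong closure]\label{strong}
Let $D$ be a bounded Lipschitz domain and $1\le p<\infty$. The $L^p$-closure of $\Omega^k_{p,R}(D)$ is $\Omega^k_{p,\Z}(D)$. If $p\ge1+\frac1k$, this is the space of closed forms in $\Omega^k_p(D)$.
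\end{thm}

The threshold is sharp: the pull-back of $\omega$ by $x\mapsto x'/|x'|$, where $x'=(x_1,\dots,x_{k+1})$, lies in $L^p_{loc}$ for $p<1+\frac1k$.

\begin{dfn}
A \emph{connection} for $F$ is a current $I\in\cR_m(D)$ with $\partial I=\partial F$ in $D$. We write $L(F)\in[0,\infty]$ for the infimum of the masses of the connections for $F$.
\end{dfn}

\begin{thm}[Connections]\label{conn}\leavevmode
\begin{enumerate}
\item Let $D$ be bi-Lipschitz equivalent to an open cube. A form $F\in\Omega^k_1(D)$ has integer fluxes if and only if it has a connection. In that case $L(F)$ is attained and $L(F)\le C\|F\|_{L^1}$.
\item Let $D$ be a bounded Lipschitz domain. There is a homomorphism $\Omega^k_{1,\Z}(D)\to H_{m-1}(\overline D,\partial D;\Z)$ whose kernel is the set of forms having a connection.
\end{enumerate}
\end{thm}

In particular, for $k=n-1$ our class is the one studied in \cite{CG}. We now turn to weak limits.

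\begin{thm}[Weak closure]\label{weak}
For every open set $D\subset\R^n$ and every $1\le p<\infty$, the class $\Omega^k_{p,\Z}(D)$ is weakly sequentially closed in $\Omega^k_p(D)$.
\end{thm}

More is true: the singular sets converge strongly.

\begin{thm}[Convergence of the singular sets]\label{compact}
Let $D$ be a bounded Lipschitz domain, or be bi-Lipschitz equivalent to an open cube. If $F_j\in\Omega^k_{1,\Z}(D)$ and $F_j\rightharpoonup F$ weakly in $L^1$, then $L(F_j-F)\to0$.
\end{thm}

The hypotheses of Theorem \ref{weak} are sharp in two respects. It fails for forms of degree zero, and it fails if weak convergence in $L^1$ is replaced by weak-$*$ convergence of measures; see the end of \cite[Section 3]{CG} and \cite[Section 8]{PR}.

\subsection{Related literature and open problems}
For $k=n-1$, strong approximation was proved by Petrache \cite{Pe} for $n=2$, by Caniato \cite{Ca} for $n=3$, and in \cite{CG} for all $n$, on domains bi-Lipschitz equivalent to a cube or to a sphere. The characterization by connections in that degree is also in \cite{CG}. Weak closure for $k=n-1$ and $p>1$ is due to Petrache and Rivi\`ere \cite{PR} for $n=3$, and to \cite{CG} in general. The proof in \cite{CG} uses a H\"older estimate of exponent $1-\frac1p$ for a slice distance, which degenerates at $p=1$. We use instead the compactness of averages over curved surfaces. The case $k=1$ is closely tied to circle-valued Sobolev maps \cite{BM}. Singular sets of higher dimension appear in \cite{ABO} for Jacobians and in \cite{PR2} for non-abelian connections.

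Theorems \ref{conn} and \ref{compact} rely on the comparability of real and integer filling masses in $\R^n$ (Theorem \ref{fill}). This was asked by R. Young \cite{Yo} and is the main result of the preprint \cite{NIF}. Since that preprint is very recent, Appendix \ref{app} derives the inequality from Young's published theorem. We claim no priority for it. Proposition \ref{estimate} refines it for forms: at small scales, only the concentrated part of a real filling counts. Theorems \ref{strong} and \ref{weak} do not use it.

Several ideas are borrowed. Averaging over translated grids is used in \cite{Wh,CG}, and the stopping radius of Subsection \ref{convsec} is the one of \cite{We}. In the appendix, the dyadic half-space complex appears in \cite{Yo}, and minimizing a weighted area in one more dimension recalls \cite{Il}.

We do not treat strong approximation on closed manifolds. The questions of \cite{CG} on non-abelian groups and on Hopf singularities are not addressed either.

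\subsection{Organization of the paper}
Section 2 contains the proofs of Theorems \ref{strong} and \ref{conn}. Section 3 contains those of Theorems \ref{weak} and \ref{compact}; its first two subsections can be read on their own. The appendix concerns real and integer fillings.

\subsection{Notation}\label{notation}
\begin{itemize}
\item $\Omega^k_p(D)$ is the space of $k$-forms with coefficients in $L^p(D)$. Constants $C$ depend only on $n$, $p$ and $D$.
\item For currents we follow \cite{Fe}. The mass is $\M(S)$, the mass measure is $\|S\|$ and the slices are $\langle S,w,s\rangle$. The integer rectifiable $j$-currents of finite mass in $D$ form the group $\cR_j(D)$.
\item A $k$-form $F$ with distributional coefficients is identified with the $m$-current $\omega\mapsto\int F\wedge\omega$. Thus $\partial F=(-1)^{k+1}dF$.
\item If $\Sigma$ is a compactly supported $k$-current of finite mass, we set $F_\Sigma(x):=\int_{x+\Sigma}F$. This is a sum of convolutions of the coefficients of $F$ with measures, so it is defined for distributional $F$. We have $\|F_\Sigma\|_{L^1}\le C\M(\Sigma)\|F\|_{L^1}$ and $F_{\partial\tau}=(dF)_\tau$.
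\item We fix $\rho:=\mathbf 1_{[-1/2,1/2]^n}*\rho_0$, where $0\le\rho_0\in C_c^\infty(B_1)$ has integral one, and put $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$. Then $\spt\rho\subset B_n$ and $\sum_{y\in\Z^n}\rho(\cdot-y)=1$.
\end{itemize}

\section{The strong $L^p$-approximation theorem}
We record the fluxes of $F$ on a fine grid, which produces a real cubical chain with integer boundary. We then smooth this chain without changing its boundary.

\subsection{Choice of a cubic decomposition}
Let $\sigma$ be a cell of a cubic grid, spanned by the coordinate directions in a set $J$ and oriented by $dx_J$. Let $\hat\sigma$ be the cube with the same centre and side, spanned by the other directions. Put $\sigma^\star:=dx_J\,\mathscr H^{n-|J|}\res\hat\sigma$. As a current, this is integration over $\hat\sigma$. For a finitely supported cochain $c$ put $c^\star:=\sum_\sigma c(\sigma)\sigma^\star$ and $\delta c(\tau):=c(\partial\tau)$. Differentiating one coordinate at a time gives $d(c^\star)=(\delta c)^\star$.

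\begin{lem}\label{grid}
Let $F\in\Omega^k_p(\R^n)$ have compact support, and let $c(\sigma):=\int_\sigma F$ on the $k$-cells of the grid $a+\eps\Z^n$. Then
\[
\lim_{\eps\to0}\fint_{[0,\eps)^n}\Big(\|\rho_\eps*c^\star-F\|_{L^p}^p+\eps^{n-kp}\sum_\tau|\delta c(\tau)|^p\Big)da=0 .
\]
\end{lem}
\begin{proof}
By H\"older and Fubini, the average of $N:=\eps^{n-kp}\sum_\sigma|c(\sigma)|^p$ is at most $C\|F\|_{L^p}^p$. The forms $\rho_\eps*\sigma^\star$ are bounded by $C\eps^{-k}$ and are supported in balls of radius $C\eps$ with bounded overlap. Hence both $\|\rho_\eps*c^\star\|_{L^p}^p$ and $\eps^{n-kp}\sum|\delta c|^p$ are at most $CN$. By linearity and density we may thus assume that $F$ is smooth. Then $|\delta c|\le C_F\eps^{k+1}$, so the second term is $O(\eps^p)$. Since the integer translates of $\rho$ sum to one, the map $F\mapsto\rho_\eps*c^\star$ reproduces constant forms. It is local at scale $\eps$, so $|\rho_\eps*c^\star-F|\le C_F\eps$.
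\end{proof}

\subsection{Smoothing away from the singular set}
The vector field $\kappa(x):=x\int_1^\infty\rho(sx)s^{n-1}ds$ is supported in $B_n$ and smooth outside the origin. It satisfies $|\kappa|\le C|x|^{1-n}$ and $\dv\kappa=\delta_0-\rho$. Put $\kappa_\eps:=\eps^{1-n}\kappa(\cdot/\eps)$ and $K_\eps\omega:=\sum_i\kappa^i_\eps*\iota_{e_i}\omega$. Cartan's formula gives
\begin{equation}\label{homotopy}
\omega=\rho_\eps*\omega+dK_\eps\omega+K_\eps d\omega,\qquad\|\kappa_\eps\|_{L^1}\le C\eps .
\end{equation}

\begin{prop}\label{interior}
Let $D\Subset D'$ be open and $F\in\Omega^k_{p,\Z}(D')$. Then $F|_D$ is an $L^p$-limit of forms in $\Omega^k_{p,R}(D)$. If $p\ge1+\frac1k$, then $dF=0$.
\end{prop}
\begin{proof}
Multiply $F$ by a cut-off function equal to one near $\overline D$. For small $\eps$ choose $a=a_\eps$ so that the integrand in Lemma \ref{grid} tends to zero, and so that $\delta c(\tau)\in\Z$ for all $\tau$ in the set $\mathscr T$ of $(k+1)$-cells with $\hat\tau\cap\overline D\ne\emptyset$.

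\emph{Case $p<1+\frac1k$.} Define
\[
F_\eps:=\rho_\eps*c^\star+K_\eps(dc^\star).
\]
By \eqref{homotopy} applied to $dc^\star$, we have $dF_\eps=dc^\star$. In $D$ this is an integer polyhedral chain, and $F_\eps$ is smooth away from it. Integrating $|x|^{1-n}$ over the $(m-1)$-cube $\hat\tau$ gives $|K_\eps\tau^\star|\le C\dist(\cdot,\hat\tau)^{-k}$, and $K_\eps\tau^\star$ is supported within distance $n\eps$ of $\hat\tau$. This cube has codimension $k+1>kp$, so $\|K_\eps\tau^\star\|_{L^p}^p\le C\eps^{n-kp}$. By bounded overlap,
\[
\|K_\eps(dc^\star)\|_{L^p}^p\le C\eps^{n-kp}\sum_\tau|\delta c(\tau)|^p\to0 .
\]
Hence $F_\eps\to F$.

\emph{Case $p\ge1+\frac1k$.} By integrality, the mass of $dc^\star$ in $D$ is at most
\[
\eps^{m-1}\sum_{\tau\in\mathscr T}|\delta c(\tau)|\le\eps^{m-1}\sum_{\tau}|\delta c(\tau)|^p=o(\eps^{kp-k-1})=o(1).
\]
As $\rho_\eps*c^\star\to F$, we get $dF=0$ in $D$, and so in $D'$ because $D$ was arbitrary. The mollifications of $F$ are the required approximations.
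\end{proof}

\subsection{Proof of Theorem \ref{strong}}
\begin{lem}\label{count}
If $I\in\cR_{n-j}(D)$ and $\sigma$ is a $j$-cube parallel to the axes, then $I_\sigma$ is a locally integrable, integer-valued function. A form $F\in\Omega^k_1(D)$ has integer fluxes if $\partial F\in\cR_{m-1}(D)$, or if $F$ has a connection.
\end{lem}
\begin{proof}
Apply the area formula to the orthogonal projection along $\sigma$. It shows that $I_\sigma(x)$ is the signed number of points of $I$ in $x+\sigma$, counted with multiplicity. If $\partial F=T\in\cR_{m-1}(D)$, then $F_{\partial\tau}=\pm T_\tau$. If $\partial F=\partial I$, then $F_{\partial\tau}=I_{\partial\tau}$.
\end{proof}

\begin{lem}\label{invariance}
Let $\varphi:U\to D$ be a bi-Lipschitz homeomorphism of open sets. If $F\in\Omega^k_{p,\Z}(D)$, then $\varphi^*F\in\Omega^k_{p,\Z}(U)$. If $F$ has a connection, so does $\varphi^*F$, with comparable mass.
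\end{lem}
\begin{proof}
Up to the orientation of $\varphi$, the current $\varphi^*F$ equals $(\varphi^{-1})_\#F$. Push-forwards of locally flat chains commute with $\partial$ and preserve integer rectifiability. This proves the second claim. By Lemma \ref{count}, it also proves the first when $F\in\Omega^k_{1,R}$. The general case follows locally from Proposition \ref{interior}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Lemma \ref{count}, the closure of $\Omega^k_{p,R}(D)$ is contained in $\Omega^k_{p,\Z}(D)$. Conversely, let $F\in\Omega^k_{p,\Z}(D)$. Glue the inward vertical directions of the boundary charts with a partition of unity, obtaining a field $X\in C_c^\infty(\R^n,\R^n)$. For small $s>0$ the diffeomorphism $\Phi_s:=\mathrm{id}+sX$ maps $\overline D$ into $D$, because it moves each point by a succession of short inward vertical steps. By Lemma \ref{invariance}, $\Phi_s^*F$ has integer fluxes in a neighbourhood of $\overline D$. Moreover $\Phi_s^*F\to F$ in $L^p(D)$ as $s\to0$. Now apply Proposition \ref{interior}.
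\end{proof}

\subsection{A characterization of $\Omega^k_{p,\Z}$}
\begin{thm}[\cite{NIF}; see also Appendix \ref{app}]\label{fill}
Let $S$ be a real normal $m$-current with compact support in $\R^n$, and let $\partial S$ be integer rectifiable. Then there is an integral current $I$ with $\partial I=\partial S$ and $\M(I)\le C(n)\M(S)$.
\end{thm}

We need a version relative to the boundary of a cube.

\begin{prop}\label{relative}
Let $D$ be an open cube and $S$ a real $m$-current of finite mass in $D$. Assume that $\partial S=T+\partial I_0$ in $D$, with $T$ integer polyhedral and $I_0\in\cR_m(D)$. Then there is $I\in\cR_m(D)$ with $\partial I=\partial S$ in $D$ and $\M(I)\le C\M(S)$.
\end{prop}
\begin{proof}
Let $S\neq0$. Choose an integer Lipschitz chain $I_1$ with $\M(I_0-I_1)\le\M(S)$, and subtract $I_0-I_1$ from $S$. This reduces us to the case $\partial S=T$ in $D$, with $T$ an integer Lipschitz chain. The extension of $S$ by zero is a limit in mass of normal currents, hence a flat chain. Its boundary is $T\res D+N$, where $N$ is a flat chain supported in $\partial D$.

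Since $m<n$, Fubini's theorem gives a point $a\notin\spt T$ in the concentric half of $D$ with
\[
\int|x-a|^{-m}d\|S\|\le C\M(S).
\]
Let $q$ be the gauge function of $D$ centred at $a$. Choose $r\in(0,1)$ with $q>r$ on $\spt T$, and set $\pi(x):=a+(x-a)/\max\{q(x),r\}$. This Lipschitz map fixes $\partial D$, sends $\spt T$ into $\partial D$, and satisfies $|\nabla\pi|\le C|x-a|^{-1}$. Hence $\M(\pi_\#S)\le C\M(S)$, and $\pi_\#N=N$ by \cite[4.1.15]{Fe}. The boundary of $S-\pi_\#S$ is therefore $T\res D-\pi_\#(T\res D)$. Apply Theorem \ref{fill} to $S-\pi_\#S$ and restrict the result to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}, part 1]
By Lemma \ref{invariance} we may assume that $D$ is a cube. One implication is in Lemma \ref{count}. For the other, use Theorem \ref{strong} to write $F=\sum_jG_j$ with $G_j\in\Omega^k_{1,R}(D)$ and $\sum_j\|G_j\|_{L^1}\le3\|F\|_{L^1}$. Proposition \ref{relative} gives connections $I_j$ for $G_j$ with $\M(I_j)\le C\|G_j\|_{L^1}$. Their sum converges in mass to a connection $I$ for $F$.

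On any domain, every other connection is $I+Y$ with $Y$ an integer cycle. The Federer--Fleming compactness theorem, applied to the cycles $Y$, shows that $L(F)$ is attained.
\end{proof}

Now let $D$ be a bounded Lipschitz domain. Cover $\overline D$ by finitely many open sets $O_\alpha$ such that each $D_\alpha:=D\cap O_\alpha$ is bi-Lipschitz equivalent to a cube.

\begin{lem}\label{patch}
If $F\in\Omega^k_{1,\Z}(D)$, then $\partial F=\partial I+Y$ in $D$, where $I\in\cR_m(D)$, $Y\in\cR_{m-1}(D)$ and $\M(I)+\M(Y)\le C\sum_\alpha L(F|_{D_\alpha})$.
\end{lem}
\begin{proof}
Let $I_\alpha$ be a minimal connection for $F|_{D_\alpha}$. Let $(\chi_\alpha)$ be a smooth partition of unity on $\overline D$ subordinate to $(O_\alpha)$, and $\psi_\alpha:=\sum_{\beta\le\alpha}\chi_\beta$. For $s\in(0,1)$ the sets $E_\alpha:=\{\psi_{\alpha-1}\le s<\psi_\alpha\}\subset\spt\chi_\alpha$ partition $D$. Put $I:=\sum I_\alpha\res E_\alpha$ and $Y:=\partial F-\partial I$. In $D_\beta$ we have
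\[
Y=\sum_\alpha\partial\big((I_\beta-I_\alpha)\res E_\alpha\big).
\]
This is a signed sum of slices, at level $s$, of the integer cycles $I_\beta-I_\alpha$ in $D_\alpha\cap D_\beta$. A suitable $s$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}, part 2]
Extend $I$ and $Y$ by zero. Then $\partial I+Y$ is an integral flat chain in $\overline D$ that agrees with $\partial F$ in $D$, so its boundary lies in $\partial D$. Any two chains with these properties differ by a chain in $\partial D$. Their class in the relative homology of integral flat chains \cite[4.4.1]{Fe} thus depends only on $F$, and does so additively. It vanishes exactly when $\partial F$ is, in $D$, the boundary of an integral flat chain. Such a chain is a rectifiable current plus a boundary, so this means that $F$ has a connection.
\end{proof}

\section{The weak $L^p$-closure of $\Omega^k_{p,\Z}$}
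Integrality passes to the limit when the fluxes converge strongly. We show that they do if the cube is slightly bent, and then straighten the cube again.

\subsection{Fluxes through curved cubes}
We regard a $k$-current $\Sigma$ of finite mass as a vector measure, with Fourier transform $\widehat\Sigma$.

\begin{lem}\label{fourier}
Let $\Sigma$ have compact support and $\widehat\Sigma(\xi)\to0$ as $|\xi|\to\infty$. If $F_j\rightharpoonup F$ in $\Omega^k_1(\R^n)$, with supports in a fixed ball, then $(F_j)_\Sigma\to F_\Sigma$ strongly in $L^1$.
\end{lem}
\begin{proof}
We may assume $F=0$. Fix $\eta>0$. By the Dunford--Pettis theorem, truncation at a large height $\lambda$ gives $F_j=G_j+H_j$ with $|G_j|\le\lambda$ and $\|H_j\|_{L^1}\le\eta$ for all $j$. Apply Plancherel's theorem to $G_j$. Since the supports are bounded, we get
\[
\|(F_j)_\Sigma-\rho_h*(F_j)_\Sigma\|_{L^1}\le C'\lambda\sup_\xi|\widehat\Sigma(\xi)|\,|1-\widehat\rho(h\xi)|+C\M(\Sigma)\eta
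\]
for $h\le1$, with $C'$ independent of $j$, $h$ and $\lambda$. The supremum tends to zero with $h$. For fixed $h$, the functions $\rho_h*(F_j)_\Sigma$ tend to zero pointwise and boundedly. Let $j\to\infty$, then $h\to0$, then $\eta\to0$.
\end{proof}

\begin{lem}\label{bend}
Let $\Psi_\eta(y):=y+\eta(s^2,s^3,\dots,s^{n+1})$, where $s:=y_1+\dots+y_n$ and $\eta>0$. For every $(k+1)$-cube $\tau$ parallel to the axes, the Fourier transform of $(\Psi_\eta)_\#\partial\tau$ vanishes at infinity.
\end{lem}
\begin{proof}
Each component of the transform is a sum of integrals $\int_\sigma e^{-i\xi\cdot\Psi_\eta(y)}q(y)\,dy$ over the faces $\sigma$ of $\tau$, with $q$ a polynomial. Since $k\ge1$, each face is a union of segments in some direction $e_\alpha$. Parametrize such a segment by $s$. Up to a constant, the phase is then $\xi_\alpha s+\eta\sum_l\xi_ls^{l+1}$.

By van der Corput's lemma \cite[Chapter VIII]{St}, a real polynomial $P=\sum_{l\le N}a_ls^l$ satisfies $|\int_Je^{iP}|\le C(N,R)\,(\sum_{l\ge1}|a_l|)^{-1/N}$ for all intervals $J\subset[-R,R]$. An integration by parts accounts for the factor $q$. So each integral is $O((\eta|\xi|)^{-1/(n+1)})$.
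\end{proof}

\subsection{Proof of Theorem \ref{weak}}
We use the following fact. If $\Sigma_i\rightharpoonup\Sigma$, with bounded masses and supports, then
\begin{equation}\label{continuity}
G_{\Sigma_i}\to G_\Sigma\ \text{ in }L^1\qquad\text{for every }G\in\Omega^k_1(\R^n).
\end{equation}
This is clear for smooth, compactly supported $G$, and follows in general by density.

Let $F_j\in\Omega^k_{p,\Z}(D)$ converge weakly to $F$. Fix a cube $\tau$, a ball $U$ and a neighbourhood $N$ of $\tau$ with $U+N\Subset D$. After multiplying by a cut-off function equal to one on $U+N$, we have $F_j\rightharpoonup F$ in $\Omega^k_1(\R^n)$ with bounded supports. Take $\eta$ so small that $\Theta_\eta:=(\Psi_\eta)_\#\tau$ is supported in $N$.

The deformation theorem \cite[4.2.9]{Fe} gives integer cubical $(k+1)$-chains $P_i$, supported in $N$, with $\partial P_i\rightharpoonup\partial\Theta_\eta$ and $\sup_i\M(\partial P_i)<\infty$. The functions $(F_j)_{\partial P_i}$ are integer-valued a.e.\ in $U$. The same is then true, in turn, of
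\begin{itemize}
\item $(F_j)_{\partial\Theta_\eta}$, by \eqref{continuity} as $i\to\infty$;
\item $F_{\partial\Theta_\eta}$, by Lemmas \ref{fourier} and \ref{bend} as $j\to\infty$;
\item $F_{\partial\tau}$, by \eqref{continuity} as $\eta\to0$.
\end{itemize}
Hence $F$ has integer fluxes. \qed

\subsection{Convergence of the singular sets}\label{convsec}
Write $D_\eps:=\{x\in D:\dist(x,\partial D)>\eps\}$.

\begin{prop}\label{estimate}
Let $D$ be an open cube. There are $C,c_0>0$ such that, for all $F\in\Omega^k_{1,\Z}(D)$ and $0<nh\le\eps$,
\[
L(F)\le C\Big(\int_{\{|F|>c_0\eps^{-k}\}}|F|+\int_{D\setminus D_{3\eps}}|F|+\int_{D_\eps}|\rho_h*F|+\frac h\eps\int_D|F|\Big).
\]
\end{prop}
\begin{proof}
Let $I$ be a minimal connection and $Z:=I-F$. Then $\partial Z=0$ in $D$ and $\M(Z)\le C\|F\|_{L^1}$. We use two facts. First, minimality and Proposition \ref{relative} give, for Borel sets $E$ and real currents $S$,
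\begin{equation}\label{quasi}
\|I\|(E)\le C\M(S)\qquad\text{whenever }\partial S=\partial(I\res E)\text{ in }D .
\end{equation}
Second, \eqref{homotopy} gives $Z=\rho_h*Z+\partial H$ in $D_{nh}$, with $H=\pm K_hZ$. Let $w$ be $1$-Lipschitz, let $E_s:=\{w<s\}$, and assume $E_{s_0+r}\Subset D_{nh}$. For a.e.\ $s\in(s_0,s_0+r)$, the current $S:=(\rho_h*Z)\res E_s-\langle H,w,s\rangle$ has the same boundary as $Z\res E_s$. So for some such $s$,
\begin{equation}\label{cut}
\partial S=\partial(Z\res E_s),\qquad\M(S)\le C\int_{E_s}|\rho_h*Z|+C\,\frac hr\,\|Z\|(N),
\end{equation}
where $N$ is the $nh$-neighbourhood of $E_{s_0+r}$. This holds for every $h>0$.

\textbf{Step 1.} We claim that there is $\eta>0$, smaller than the volume of the unit $m$-ball, with the following property. If $B_{4r}=B_{4r}(x)\subset D$, $\|I\|(B_r)\ge\eta r^m$ and $\|I\|(B_{4r})\le\eta(4r)^m$, then
\begin{equation}\label{dense}
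\int_{B_{4r}}|F|\ge\eta r^m/C .
\end{equation}
By scaling let $r=1$. Put $g:=\int_{B_4}|F|$, so that $\|Z\|(B_4)\le C(\eta+g)$. Let $0<b<1/n$. Let $\sigma$ be the centred $k$-cube of side $b$ spanned by a set $J$ of directions, and let $u:=Z_\sigma=I_\sigma-F_\sigma$.

The function $u$ is the convolution of the coefficient $Z_J$ with $\mathscr H^k\res\sigma$. The derivatives of this measure in the directions of $J$ are finite measures. For $i\notin J$, the equation $dZ=0$ expresses $\partial_iZ_J$ through derivatives of other coefficients in the directions of $J$. Therefore $\|u\|_{BV(B_3)}\le C_b(\eta+g)$.

Since $I_\sigma$ is integer-valued, it vanishes in $B_3$ outside a set of measure at most $\int_{B_3}|I_\sigma|\le C\eta$. Outside this set $u=-F_\sigma$. The H\"older and Sobolev inequalities now give
\[
\int_{B_3}|u|\le Cb^kg+C_b\,\eta^{1/n}(\eta+g).
\]
By the choice of $\rho$, the coefficient $(\rho_b*Z)_J$ is the convolution of $b^{-k}u$ with a probability measure in $B_1$. Hence $\int_{B_2}|\rho_b*Z|\le Cg+C_b\eta^{1/n}(\eta+g)$.

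Apply \eqref{cut}, with $b$ in place of $h$, to the balls $B_s$ with $1<s<2$. Then apply \eqref{quasi} to the current $F\res B_s+S$. We get
\[
\eta\le\|I\|(B_s)\le Cg+(Cb+C_b\eta^{1/n})(\eta+g).
\]
Choose first $b$ and then $\eta$ so that $Cb+C_b\eta^{1/n}\le\frac12$. This proves \eqref{dense}. From now on $\eta$ is fixed.

\textbf{Step 2.} Let $\Theta_0:=\{x\in D_\eps:\|I\|(B_\eps(x))\ge\eta(\eps/20)^m\}$ and $\Theta:=\Theta_0\cup(D\setminus D_\eps)$. We claim that, if $c_0$ is small,
\begin{equation}\label{thin}
\|I\|(D\setminus\Theta)\le C\int_{\{|F|>c_0\eps^{-k}\}}|F| .
\end{equation}
At $\|I\|$-a.e.\ point the $m$-density of $\|I\|$ is at least one. For such a point $x\notin\Theta$, let $r(x)$ be the largest $r\le\eps$ with $\|I\|(B_r(x))\ge\eta r^m$. Then $0<r(x)<\eps/20$. By maximality, Step 1 applies with $r=r(x)$, and $\|I\|(B_{20r}(x))\le\eta(20r)^m$. The set $\{|F|\le c_0\eps^{-k}\}$ contributes at most $Cc_0r^m$ to the integral in \eqref{dense}. So for small $c_0$,
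\[
\|I\|(B_{20r}(x))\le C\int_{B_{4r}(x)\cap\{|F|>c_0\eps^{-k}\}}|F| .
\]
Vitali's covering lemma, applied to the balls $B_{4r(x)}(x)$, yields \eqref{thin}.

\textbf{Step 3.} Apply \eqref{cut} with $w=-\dist(\cdot,\Theta)$. We obtain a set $E=\{x\in D:\dist(x,\Theta)>s\}$, with $\eps<s<2\eps$, and a current $S$ with $\partial S=\partial(Z\res E)$. Then $F\res(D\setminus E)+I\res E-S$ has the same boundary as $I$. The $nh$-neighbourhood of $E$ misses $\Theta$, so $\int_E|\rho_h*I|\le C\|I\|(D\setminus\Theta)$. By \eqref{quasi},
\[
L(F)\le C\Big(\int_{D\setminus E}|F|+\|I\|(D\setminus\Theta)+\int_{D_\eps}|\rho_h*F|+\frac h\eps\int_D|F|\Big).
\]
A $2\eps$-separated subset of $\Theta_0$ has at most $C\eps^{-m}L(F)$ points. So $D_{3\eps}\setminus E$, which lies within $2\eps$ of $\Theta_0$, has measure at most $C\eps^kL(F)$. Therefore
\[
\int_{D_{3\eps}\setminus E}|F|\le\int_{\{|F|>c_0\eps^{-k}\}}|F|+Cc_0L(F).
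\]
For small $c_0$ the last term is absorbed on the left, and \eqref{thin} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By Theorem \ref{weak}, the forms $G_j:=F_j-F$ have integer fluxes. They are bounded in $L^1$ and uniformly integrable. Moreover $\rho_h*G_j\to0$ pointwise and boundedly in $D_{nh}$. If $D$ is a cube, apply Proposition \ref{estimate} and let $j\to\infty$, then $h\to0$, then $\eps\to0$. Lemma \ref{invariance} extends the result to bi-Lipschitz images of a cube.

If $D$ is a bounded Lipschitz domain, Lemma \ref{patch} now gives $\partial G_j=\partial I_j+Y_j$ with $\M(I_j)+\M(Y_j)\to0$. For $m=1$ this forces $Y_j=0$ for large $j$. For $m\ge2$ we use the relative isoperimetric inequality \cite[4.4.2]{Fe} for the pair of Lipschitz neighbourhood retracts $(\overline D,\partial D)$. It states that an integer cycle $Y\in\cR_{m-1}(D)$ of small mass bounds, in $D$, a current in $\cR_m(D)$ of mass at most $C\M(Y)^{m/(m-1)}$. Hence $L(G_j)\to0$.
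\end{proof}

\appendix
\section{Real and integer fillings}\label{app}
We prove Theorem \ref{fill}. Here constants depend only on $n$. Let $\T:=\R/\Z$, with $|\alpha|$ the distance to $\Z$. We use three known results.
\begin{itemize}
\item \emph{Young's theorem} \cite[Theorem 1.1]{Yo}. If an integer polyhedral chain $J$ in $\R^n$ is a cycle modulo $2$, there is an integral cycle $Y\equiv J\pmod 2$ with $\M(Y)\le C\M(J)$.
\item \emph{The deformation theorem over $\T$} \cite{Fl,Wh}. A polyhedral cycle $Z$ equals $P+\partial H$, where $P$ is a cycle of the grid of mesh $\eps$ and $H$ is polyhedral with $\M(H)\le C\eps\M(Z)$. Both are supported within $C\eps$ of $\spt Z$.
\item \emph{The Lov\'asz local lemma} \cite{AS}. Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but $N$ others. If $3q(N+1)\le1$, then with positive probability none occurs.
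\end{itemize}
We reduce $S$ modulo $\Z$ and fill it, in a half-space, by a chain that is nearly flat wherever it is dense. Rounding the intersection numbers of that chain gives an integer filling of $2\partial S$.

Write $z=(t,x)\in\R\times\R^n$, and let $e$ be the unit vector in the $t$-direction. Tile $\{t\ge0\}$ by the unit cubes of $[0,1]\times\R^n$ and the cubes $[\ell,2\ell]\times\ell(y+[0,1]^n)$, where $\ell=1,2,4,\dots$ and $y\in\Z^n$. For a tile $Q$ of side $\ell=\ell_Q$, let $Q^*$ be the closed concentric cube of side $3\ell/2$. Given a measure $\mu$, put
\[
\theta(Q):=\frac{\mu(Q^*)}{\ell^{m+1}},\qquad\beta(Q):=\min_P\frac1{\ell^{m+3}}\int_{Q^*}\dist(z,P)^2d\mu\le C\theta(Q),
\]
where $P$ ranges over affine $(m+1)$-planes.

\begin{prop}\label{flat}
Let $A$ be a polyhedral $m$-cycle in $\R^n$ over $\T$, of mass $M>0$. There is a polyhedral chain $W$ over $\T$ in $\{t\ge1\}$, with $\partial W=-\{1\}\times A$, such that the mass measure $\mu$ of $[-1,1]\times A+W$ satisfies
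\[
\mu(\{t\le2\})+\sum_Q\min\{1,\theta(Q)\}\,\beta(Q)\,\ell_Q^m\le CM .
\]
\end{prop}
\begin{proof}
\textbf{Step 1: first variation.} Let $R\ge64$ be a power of two with $\spt A\subset[-R,R]^n$. Let $W_i$ be a minimizing sequence for $\int t^{-1}d\|W\|$ among polyhedral chains in $\{t\ge1\}$ with boundary $-\{1\}\times A$. By projecting, we may assume that the $W_i$ lie over $[-R,R]^n$. The measures $\|W_i\|$ and the tangent planes define varifolds, which subconverge to a varifold $V$ with weight $\mu_V$. We identify a plane $\Pi$ with the orthogonal projection onto it, and put $\nu:=|\Pi^\perp e|$.

Let $Y$ be a smooth, compactly supported field that equals $\lambda e$ on $\{1\}\times[-R,R]^n$, with $\lambda\ge0$ constant. For small $s>0$, compare $W_i$ with $(\mathrm{id}+stY)_\#W_i+[1,1+s\lambda]\times A$. This competitor can be made polyhedral, with arbitrarily small loss, by affine interpolation on a fine subdivision. Letting $i\to\infty$ and then $s\to0$ gives
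\begin{equation}\label{var}
\int\big(\dv_\Pi Y-t^{-1}Y\cdot\Pi^\perp e\big)\,dV\ge-\lambda M .
\end{equation}
If $\lambda=0$, the integral vanishes, as we may replace $Y$ by $-Y$.

Now take $Y=\chi(t)e$ over $[-R,R]^n$, where $\chi\ge0$ is nonincreasing, vanishes for large $t$, and equals $1-t/(2r)$ on $[1,r]$. We obtain $\int(-\chi'(1-\nu^2)+\chi\nu^2/t)\,dV\le M$. Since $r\ge1$ is arbitrary,
\begin{equation}\label{tilt}
\mu_V(\{t\le r\})\le2rM,\qquad\int\nu^2t^{-1}dV\le M .
\end{equation}

\textbf{Step 2: density.} Let $z_0=(t_0,x_0)$ with $t_0\ge2$, and let $r:=t_0/8$. Let $U_s$ be the open cube of half-side $sr$ centred at $z_0$. We claim that
\begin{equation}\label{density}
\mu_V(U_1)\le Cr^{m+1}.
\end{equation}
Put $u(s):=r^{-m-1}\|W_i\|(U_s)$. For a.e.\ $s\in(1,2)$, the cycle $\partial(W_i\res U_s)$ has mass at most $r^mu'(s)$. Deform it onto the grid of mesh $\eps r$, where $\eps\le\eps_0(n)$, and fill the result by a cubical chain in $U_3$. This chain has mass at most $C\eps^{-k}r^{m+1}$, because all coefficients have norm at most $\frac12$. The weight $1/t$ varies by a bounded factor in $U_3$. So for large $i$, almost minimality gives
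\[
u\le C_1(\eps u'+\eps^{-k})\qquad\text{a.e.\ in }(1,2),\text{ for all }\eps\le\eps_0 .
\]
If $u(1)\ge2C_1\eps_0^{-k}$, choose $\eps=(2C_1/u)^{1/k}$ to get $u'\ge u^{1+1/k}/C$. As $u$ is monotone, integration gives $u(1)^{-1/k}\ge1/C$. In either case $u(1)\le C$, and \eqref{density} follows.

\textbf{Step 3: flatness.} Fix $\zeta\in C_c^\infty((\frac14,4),[0,1])$ with $\zeta=1$ on $[\frac13,3]$. For $r\ge8$ and points $z=(t,x)$, $\bar z=(\bar t,\bar x)$, put
\[
\psi(t):=r^{-1}\zeta(t/r)^2,\qquad w:=(0,x-\bar x)/r,\qquad G:=r^{-m}\exp(-|w|^2/2),
\]
and let $\mathcal E(r):=\iint G\,\psi(t)\psi(\bar t)\,d\mu_V(z)\,d\mu_V(\bar z)$. By \eqref{density}, $\int G\,\psi(\bar t)\,d\mu_V(\bar z)\le C$ for every $z$. So $0\le\mathcal E\le CM$ by \eqref{tilt}. By symmetry,
\[
r\mathcal E'(r)=\iint G\,\big[(|w|^2-m)\psi-2(t\psi)'\big]\,\psi(\bar t)\,d\mu_V(z)\,d\mu_V(\bar z).
\]
For fixed $\bar z$, use \eqref{var} with $Y=-G\psi\,(rw+2te)$, cut off away from $\spt\mu_V$. Since $w\cdot e=0$, we have $\Pi e\cdot w=-\Pi^\perp e\cdot\Pi^\perp w$ and $\dv_\Pi(rw)=m+\nu^2$. A computation then gives
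\[
\dv_\Pi Y-t^{-1}Y\cdot\Pi^\perp e=G\big[(|w|^2-m)\psi-2(t\psi)'-\psi|\Pi^\perp w|^2+\mathrm{Err}\big],
\]
where
\[
\mathrm{Err}=\big(\psi+2(t\psi)'\big)\nu^2+\Big(r\psi'+\frac rt\psi-\frac{2t}r\psi\Big)\,\Pi^\perp e\cdot\Pi^\perp w .
\]
As $\psi+r|\psi'|\le Cr^{-1}\zeta(t/r)$, we have $|\mathrm{Err}|\le\frac12\psi|\Pi^\perp w|^2+C\nu^2t^{-1}\mathbf 1_{\{r/4<t<4r\}}$. Therefore
\[
\frac12\iint G\,\psi(t)\psi(\bar t)\,|\Pi^\perp w|^2\,dV(z,\Pi)\,d\mu_V(\bar z)\le r\mathcal E'(r)+C\int_{\{r/4<t<4r\}}\nu^2t^{-1}dV .
\]
Integrated against $dr/r$, the right-hand side is at most $CM$.

If $z,\bar z\in Q^*$ and $8\le\ell_Q\le r\le2\ell_Q$, then $G\psi(t)\psi(\bar t)\ge\ell_Q^{-m-2}/C$. Moreover $|\Pi^\perp(z-\bar z)|\le C\ell_Q(|\Pi^\perp w|+\nu)$. The term in $\nu$ is controlled by \eqref{density} and \eqref{tilt}. We conclude that
\begin{equation}\label{carleson}
\sum_{\ell_Q\ge8}\ell_Q^{-m-4}\iint_{Q^*\times Q^*}|\Pi^\perp(z-\bar z)|^2\,dV(z,\Pi)\,d\mu_V(\bar z)\le CM .
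\end{equation}

\textbf{Step 4: conclusion.} Integrals over compact sets are upper semicontinuous. So for large $i$ the varifold of $W_i$ satisfies \eqref{carleson} with the sum restricted to $8\le\ell_Q\le R/4$, and $\|W_i\|(\{t\le r\})\le CrM$ for $1\le r\le2R$. Cut $W_i$ at a height in $(R,2R)$ where the slice has mass at most $CM$, and close it with a horizontal cone. Call the result $W$. Then $\mu(\{t\le r\})\le CrM$ for all $r\ge1$.

Using the planes $z+\Pi$ in the definition of $\beta$, we see that each term of the restricted sum dominates $\theta(Q)\beta(Q)\ell_Q^m$. The other tiles with $\mu(Q^*)>0$ have boundedly many side lengths. Each side length $\ell$ contributes at most $C\mu(\{t\le3\ell\})/\ell\le CM$.
\end{proof}

For $s\in[\frac14,\frac13]$ define an odd function $\gamma_s:\T\to\R$ as follows. Represent $\alpha$ in $[-\frac12,\frac12]$. Set $\gamma_s(\alpha):=\alpha$ if $|\alpha|\le s$, and $\gamma_s(\alpha):=\alpha-\frac12\operatorname{sign}\alpha$ otherwise. Then $\gamma_s(\alpha)\equiv\alpha$ modulo $\frac12\Z$, and $|\gamma_s(\alpha)|\le|\alpha|$.

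\begin{lem}\label{round}
Let $\alpha_0,\dots,\alpha_{k+1}\in\T$ have sum zero, and let $\Gamma_s:=\sum_i\gamma_s(\alpha_i)\in\frac12\Z$. Then $\Gamma_s=0$ if $\sum_i|\alpha_i|<\frac12$. In every case $\int_{1/4}^{1/3}|\Gamma_s|\,ds\le C\sum_{i\ge2}|\alpha_i|$.
\end{lem}
\begin{proof}
The first claim is clear. Put $a:=\sum_{i\ge2}|\alpha_i|$. Since $|\Gamma_s|\le C$, we may assume $a<\frac14$. If $\big||\alpha_0|-s\big|>a$, the short arc from $\alpha_0$ to $-\alpha_1$ avoids the jumps of $\gamma_s$. Then $|\Gamma_s|\le2a<\frac12$, so $\Gamma_s=0$. The remaining values of $s$ have measure at most $2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
\textbf{Step 1: reduction.} Let $S\ne0$. The deformation theorem \cite[4.2.9]{Fe}, applied to $\partial S$, gives an integral current $I_1$ with $\M(I_1)\le\M(S)$ such that $\partial(S-I_1)$ is integer polyhedral. Applied to $S-I_1$, it gives a real cubical chain $P$ and an integral current $I_2$ with $\partial P=\partial(S-I_1-I_2)$ and $\M(P)+\M(I_2)\le C\M(S)$.

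After scaling and translating, we may thus assume $S=c^\star$, where $c$ is a real $k$-cochain on $\Z^n$ with $\delta c$ integer-valued. Let $A$ be $S$ modulo $\Z$. It is a cycle of mass $M\le\M(S)$, and we may assume $M>0$. Let $\mathcal A:=[-1,1]\times A+W$ be the chain of Proposition \ref{flat}, and let $P_Q$ attain $\beta(Q)$.

\textbf{Step 2: a generic triangulation.} The faces of the tiles form a cell complex $X$, once the base of each tile is subdivided to match the tiles below it. Move each vertex $(t,x)$ of the barycentric subdivision of $X$, independently and uniformly, within distance $\max\{1,t\}/20$. A simplex $\sigma\subset Q$ becomes a straight simplex $\tilde\sigma\subset Q^*$. Almost surely these simplices are in general position with respect to $\mathcal A$. The intersection numbers $f(\sigma):=\mathcal A\cdot\tilde\sigma\in\T$ then form a $k$-cocycle, since $\partial\mathcal A$ lies in $\{t=-1\}$.

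For a $k$-simplex $\sigma\subset Q$ and a function $\phi\ge0$, let $N(\sigma,\phi)$ be the sum of $\phi$ over the points of $\tilde\sigma\cap\spt\mathcal A$, weighted by the norm of the multiplicity. Fix the shape of $\tilde\sigma$ and integrate over its translations. This gives
\[
\mathbb E\,N(\sigma,\phi)\le C\ell_Q^{-m-1}\int_{Q^*}\phi\,d\mu .
\]
In the same way, a moved $(k-1)$-simplex of $Q$ comes within $\ell_Q/\lambda$ of $P_Q$ with probability at most $C/\lambda$, because $P_Q$ has codimension $k$. So for each $Q$ the following hold with probability at least $1-C/\lambda$:
\begin{enumerate}
\item[(a)] $N(\sigma,1)\le\lambda\theta(Q)$ and $N(\sigma,\dist(\cdot,P_Q)^2)\le\lambda\ell_Q^2\beta(Q)$ for all $k$-simplices $\sigma\subset Q$;
\item[(b)] the moved $(k-1)$-simplices of $Q$ are at distance at least $\ell_Q/\lambda$ from $P_Q$.
\end{enumerate}
These conditions involve only the vertices in $Q$. By the local lemma, for a large $\lambda=\lambda(n)$ we can achieve them for all of the finitely many tiles with $\mu(Q^*)>0$. On the other tiles $f=0$.

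\textbf{Step 3: rounding.} Let $\tau\subset Q$ be a $(k+1)$-simplex. By (b), if $P_Q$ meets a $k$-face of $\tilde\tau$, it does so transversally at a single interior point. In that case $P_Q$ meets the affine hull of $\tilde\tau$ in a line. Hence $P_Q$ meets at most two faces.

Any other face $\tilde\sigma$ is at distance at least $\ell_Q/\lambda$ from $P_Q$. To see this, project along $P_Q$ onto $\R^k$: the boundary of the image of $\tilde\sigma$ is covered by the images of its $(k-1)$-faces. By (a), such a face has $|f(\sigma)|\le\lambda^3\beta(Q)$, while all faces have $|f(\sigma)|\le\lambda\theta(Q)$.

Put $g:=\gamma_s\circ f$. By Lemma \ref{round}, $\delta g$ takes values in $\frac12\Z$. It vanishes on $Q$ if $\theta(Q)<1/(2(k+2)\lambda)$, and otherwise the mean of $|\delta g(\tau)|$ over $s$ is at most $C\beta(Q)$. By Proposition \ref{flat}, we can fix $s$ so that
\begin{equation}\label{sum}
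\sum_Q\sum_{\tau\subset Q}|\delta g(\tau)|\,\ell_Q^m\le CM .
\end{equation}

\textbf{Step 4: the filling.} Regard $g$ as a cochain on $X$, by summing over the simplices in each cell. Let $g_0$ be its restriction to the unit grid in $\{t=0\}$. By (a), $\M(g_0^\star)\le C\mu(\{t\le2\})\le CM$.

The boundary of a $k$-cell of this grid is at distance at least $\frac12$ from $\spt\mathcal A$. So moving the vertices has not changed the intersection number of the cell with $\mathcal A$. With the appropriate sign convention for $f$, we get $g_0\equiv c$ modulo $\frac12\Z$.

Let $B$ be the $m$-chain obtained by summing the dual blocks of the $(k+1)$-cells $\tau$ of $X$ with coefficients $\delta g(\tau)$. By \eqref{sum}, $\M(B)\le CM$. Since $\delta g$ is a cocycle, Lefschetz duality at chain level gives $\partial B=\pm\{0\}\times(\delta g_0)^\star$. Let $\pi(t,x):=x$. With the right sign,
\[
J:=2(S-g_0^\star)\pm2\pi_\#B
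\]
is an integer polyhedral chain with $\partial J=2\partial S$ and $\M(J)\le C\M(S)$. Let $Y$ be the cycle given by Young's theorem. Then $I:=(J-Y)/2$ is the required current.
\end{proof}

\end{document}
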